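# Envy-free and Pareto-optimal lotteries from one linear complementarity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Hansen and Rathi proved that finding an exact ex-ante envy-free and Pareto-optimal lottery is in PPAD. We give a short, elementary proof. Each agent receives the welfare weight "one plus the variables complementary to her no-envy constraints". This gives a linear complementarity problem whose solutions are envy-free and Pareto-optimal by construction, and one exchange along a cycle supplies the bound needed to solve it. The only fact about PPAD that we use is that it contains two-player Nash equilibrium. The proof also shows that Lemke's algorithm finds such a lottery, which answers a question of Caragiannis, Hansen and Rathi.

## 1. The theorem and its history

An instance has $n$ agents and $m$ admissible partitions, each consisting of $n$ bundles. Agent $i$ has a rational utility $u^k_{ij}$, of either sign, for bundle $j$ of partition $k$. As in [4], a *lottery* is a nonnegative vector $x=(p,q)$ satisfying

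$$
\sum_{i} q^k_{ij}=p_k\quad(\forall j,k),\qquad \sum_{j} q^k_{ij}=p_k\quad(\forall i,k),\qquad \sum_k p_k=1. \tag{1}
$$

Here $p_k$ is the probability of choosing partition $k$, and $q^k_{ij}$ is the probability of choosing it and giving its bundle $j$ to agent $i$. For any vector $x=(p,q)$, define the linear forms

$$
U_{i\ell}(x)=\sum_{k,j}u^k_{ij}\,q^k_{\ell j},\qquad e_{i\ell}(x)=U_{i\ell}(x)-U_{ii}(x).
$$

These are agent $i$'s value for the share of agent $\ell$, and her envy of $\ell$. A lottery $x$ is *envy-free* if $e_{i\ell}(x)\le 0$ for all $i,\ell$. It is *Pareto-optimal* if no lottery $\tilde x$ has $U_{ii}(\tilde x)\ge U_{ii}(x)$ for all $i$, with at least one strict inequality.

**Theorem.** *Every instance has a rational envy-free and Pareto-optimal lottery. Moreover:*

*(a) The problem of finding one exactly is in PPAD.*

*(b) Lemke's algorithm finds one when run on an explicit linear complementarity problem with $O(mn^2)$ variables.*

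### Previous results

Cole and Tao [5] proved existence using Kakutani's theorem. Part (a) is the main theorem of Caragiannis, Hansen and Rathi [4, Theorem 3.1]. Tröbst and Vazirani [15] proved PPAD-hardness already for $m=1$. For that case they also gave a short proof of rationality, starting from the existence of Hylland–Zeckhauser equilibria.

To my knowledge, the proof in [4] is the only previous proof of (a). It has four ingredients:

1. A lemma of Cole and Tao, proved in [4] through the Birkhoff–von Neumann decomposition. It gives an instance-dependent $\rho>0$ such that, at a maximum of weighted welfare, $i$ does not envy $\ell$ whenever their weights satisfy $w_\ell\le\rho w_i$.
2. A system of conditional constraints on weights $w_i\ge\rho^n/n$, shown to be solvable using acyclicity of the envy graph.
3. The linear-OPT-gate of Filos-Ratsikas, Hansen, Høgh and Hollender [11], applied both to this system and to welfare maximization.
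4. The theorem PPAD = Linear-FIXP of Etessami and Yannakakis [10].

Barman, Caragiannis and Shyam [2] recently used the same gate-based scheme for a related constrained problem. Other arguments based on welfare weights [3, 8, 9, 16] establish existence results in related or broader models.

### What is new

The contribution is the formulation (2) below and the proof that it can be solved. This replaces all four ingredients above. There are no conditional constraints, no arithmetic circuits, no threshold $\rho$, and no limiting or rounding step.

Part (b) is a new result. The conclusion of [4] asks whether Lemke's algorithm can be adapted to this problem, and we show that the unmodified algorithm works. We make no claim that the number of pivots is polynomial.

Two ideas are borrowed. Giving more weight to envious agents is the idea behind [5], and trading along a cycle of envy goes back to Varian [17].

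## 2. A standard tool

For vectors $v,a$, write $0\le v\perp a\ge0$ to mean that both are nonnegative and $v_ia_i=0$ for every $i$. Let $\mathbf 1$ denote an all-ones vector. Given $M\in\mathbb Q^{N\times N}$, $r\in\mathbb Q^N$ and a number $z\ge 0$, consider the linear complementarity problem

$$
L(z):\qquad 0\le v\ \perp\ Mv+r+z\mathbf 1\ \ge 0 .
$$

**Lemma.** *Suppose that*

> **(B)** *for every $\delta>0$, the set $\{v : v \text{ solves } L(z) \text{ for some } z\ge\delta\}$ is bounded.*

*Then $L(0)$ has a rational solution, and finding one reduces in polynomial time to finding an exact Nash equilibrium of a two-player game. Lemke's algorithm also finds one.*

This is the classical "no secondary ray" criterion, and it has nothing to do with fair division. We include a short proof in Section 4. Finding an exact Nash equilibrium of a two-player game with rational payoffs is in PPAD [14].

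Condition (B) is purely qualitative, so we will not need to keep track of constants.

## 3. Proof of the theorem

### The formulation

Write (1) as $Ax\le b$, replacing each equation by two opposite inequalities. The unknowns are $x$, a vector $\lambda$ with one entry for each row of $A$, and a number $y_{i\ell}$ for each ordered pair of agents. Define the *weight* of agent $i$ by

$$
w_i=1+\sum_\ell y_{i\ell}.
$$

Let $c$ be the coefficient vector of weighted welfare, so that $c\cdot\tilde x=\sum_i w_iU_{ii}(\tilde x)$ for all $\tilde x$. Its entry at $q^k_{ij}$ is $w_iu^k_{ij}$, and its entry at $p_k$ is $0$. Consider the system

$$
\begin{aligned}
0\le x\ &\perp\ A^{\mathsf T}\lambda-c+z\mathbf 1\ \ge0, &&\qquad\text{(2a)}\\
0\le \lambda\ &\perp\ b-Ax+z\mathbf 1\ \ge0, &&\qquad\text{(2b)}\\
0\le y_{i\ell}\ &\perp\ -e_{i\ell}(x)+z\ \ge0\quad(\forall i,\ell). &&\qquad\text{(2c)}
\end{aligned}
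$$

Since $c$ is affine in $y$, this is a problem $L(z)$ in the variables $v=(x,\lambda,y)$. It has $O(mn^2)$ variables, and its data $M,r$ can be written down in polynomial time.

Every solution satisfies the following weak duality inequality:

$$
(c-z\mathbf 1)\cdot(x-\tilde x)\ \ge\ \lambda\cdot(b-A\tilde x+z\mathbf 1)\qquad\text{for all }\tilde x\ge0. \tag{3}
$$

Indeed, complementarity in (2a) and (2b) gives $(c-z\mathbf 1)\cdot x=\lambda\cdot Ax=\lambda\cdot(b+z\mathbf 1)$. The inequality in (2a) gives $(c-z\mathbf 1)\cdot\tilde x\le\lambda\cdot A\tilde x$. Subtracting yields (3).

### Solutions with $z=0$ are envy-free and Pareto-optimal

Let $z=0$. Then $x$ is a lottery by (2b), and it is envy-free by (2c). By (3), $c\cdot x\ge c\cdot\tilde x$ for every lottery $\tilde x$. All weights are at least $1$, so a Pareto improvement would strictly increase weighted welfare. Hence $x$ is Pareto-optimal.

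### Condition (B) holds

Fix $\delta>0$ and take any solution of (2) with $z\ge\delta$. Constants in $O(\cdot)$ depend only on the instance and on $\delta$. In particular, $1=O(z)$.

By (2b), $x$ satisfies each equation of (1) to within $z$. Thus $0\le p_k\le1+z$ and $0\le q^k_{ij}\le 1+2z$. So all entries of $x$, and all envies $e_{i\ell}(x)$, are $O(z)$ in absolute value.

**Step 1: permuting shares does not increase welfare.** For a permutation $\sigma$ of the agents, let $\tilde x$ give agent $i$ the share of $\sigma(i)$. That is, $\tilde p=p$ and $\tilde q^k_{ij}=q^k_{\sigma(i)j}$. Then $\tilde x$ also satisfies (1) to within $z$, so the right side of (3) is nonnegative. Since $\mathbf 1\cdot\tilde x=\mathbf 1\cdot x$, we get $c\cdot(\tilde x-x)\le0$, that is,

$$
\sum_i w_i\,e_{i\sigma(i)}(x)\le0. \tag{4}
$$

**Step 2: $y$ is bounded.** Call agent $i$ *heavy* if $w_i>1$ and *light* if $w_i=1$. We bound the weight of an arbitrary heavy agent $h$. Let every agent point to one agent, as follows.

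- A heavy agent $i$ points to some $\ell$ with $y_{i\ell}>0$. By (2c), $e_{i\ell}(x)=z$.
- A light agent points to $h$.

The pointers contain a cycle. Apply (4) to the permutation that follows this cycle and fixes everyone else. Each heavy agent $i$ on the cycle contributes $w_iz>0$, so the cycle must contain a light agent $g$. It therefore contains $h$. It contains no other light agent, because $h$ has only one predecessor on the cycle. Dropping the positive terms of the heavy agents other than $h$, we obtain

$$
w_h\,z+e_{gh}(x)\le0 .
$$

Hence $w_h\le |e_{gh}(x)|/z=O(1)$. All weights are therefore $O(1)$, and so are all entries of $y$ and $c$.

**Step 3: $x$ and $\lambda$ are bounded.** Let $x^\circ$ be the uniform lottery, with $p_k=1/m$ and $q^k_{ij}=1/(mn)$. Since $Ax^\circ\le b$, inequality (3) with $\tilde x=x^\circ$ gives

$$
z\,(\mathbf 1\cdot x+\mathbf 1\cdot\lambda)\ \le\ c\cdot(x-x^\circ)+z\,\mathbf 1\cdot x^\circ\ =\ O(z).
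$$

Dividing by $z$ shows that the nonnegative vectors $x$ and $\lambda$ are $O(1)$. This proves (B).

### Conclusion

By the Lemma, system (2) with $z=0$ has a rational solution, Lemke's algorithm finds one, and finding one reduces to two-player Nash equilibrium. The $x$-part of any such solution is an envy-free and Pareto-optimal lottery.

Finally, a proposed answer $x$ can be verified in polynomial time. Feasibility and envy-freeness are explicit linear conditions. Pareto optimality is tested by one linear program, which maximizes $\sum_iU_{ii}(\tilde x)$ over lotteries with $U_{ii}(\tilde x)\ge U_{ii}(x)$ for all $i$. So the problem is in PPAD. ∎

## 4. Proof of the standard lemma

We claim no novelty for this section. It combines Eaves's truncation to a large simplex [7] with an imitation game [13]. Adler and Verma [1] give related direct reductions to two-player games.

Multiplying $M$ and $r$ by a positive integer only rescales $z$. We may therefore assume that their entries are integers, of absolute value at most some integer $H\ge1$. Put

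$$
P=\{(v,z)\ge0:\ Mv+r+z\mathbf 1\ge0\},\qquad K=(N+2)!\,H^{N+1}.
$$

By Cramer's rule, each coordinate of a vertex of $P$ is at most $(N+1)!\,H^{N+1}$. Hence $\mathbf 1\cdot v<K$ at every vertex. The number $K$ has polynomially many bits.

**The game.** Both players have strategies $0,1,\dots,N$. The column player receives $1$ if the two strategies agree, and $0$ otherwise. The row player pays the cost

$$
C_{0j}=0\quad(j\ge0),\qquad C_{i0}=r_i,\qquad C_{ij}=r_i+KM_{ij}\quad(i,j\ge1).
$$

Take any Nash equilibrium, and let $s$ be the column player's mixed strategy. She uses only strategies that the row player uses with positive probability, and these are best replies for the row player. So $s_i>0$ implies that $i$ minimizes $(Cs)_i$. Set

$$
v=K(s_1,\dots,s_N),\qquad z=-\min_{0\le i\le N}(Cs)_i .
$$

We have $(Cs)_0=0$ and $(Cs)_i=(Mv+r)_i$ for $i\ge1$. Thus $z\ge0$ and $v$ solves $L(z)$.

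**Every equilibrium has $z=0$.** Suppose that $z>0$. Then $0$ is not a minimizer, so $s_0=0$ and $\mathbf 1\cdot v=K$. Let $F$ be the face of $P$ defined by the inequalities that are tight at $(v,z)$. Complementarity holds throughout $F$.

Since $F$ lies in the nonnegative orthant, $(v,z)$ is a convex combination of vertices of $F$ plus a recession direction $(d,\tau)\ge0$ of $F$. The choice of $K$ forces $d\neq0$. We have found a ray:

$$
v+td\ \text{ solves }\ L(z+t\tau)\ \text{ for all }t\ge0,\qquad\text{where } z>0,\ \tau\ge0,\ d\ne0. \tag{5}
$$

This contradicts (B) with $\delta=z$. So every equilibrium yields a solution of $L(0)$. A two-player game with rational payoffs has a rational equilibrium, and this yields a rational solution.

**Lemke's algorithm.** With covering vector $\mathbf 1$ and lexicographic tie-breaking, Lemke's algorithm stops after finitely many pivots. It stops either at a solution of $L(0)$ or on a secondary ray, which is a ray of the form (5); see [12], [6, Chapter 4] and [1, Section 2]. Condition (B) excludes the second outcome. ∎
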